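\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\CTL}{\mathsf{CTL}^*}
\newcommand{\ATL}{\mathsf{ATL}^*}
\newcommand{\Bun}{\mathsf{B}}
\newcommand{\Binf}{\mathsf{B}^\infty}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\R}{\mathbin{\mathsf{R}}}
\newcommand{\bad}{\mathsf{bad}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\coal}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\rn}[1]{\textsf{#1}}

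\title{Local progress proofs for $\CTL$,\\ a logic with no finite axiomatisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-wellfounded calculus has a local progress condition if a proof is correct as soon as each of its infinite branches meets certain designated premises infinitely often. Such calculi are known for $\mathsf{GL}$, $\mathsf{Grz}$ and related logics. These logics also have finite Hilbert systems, while stronger fixed point logics are usually treated with trace conditions.

We show that local progress can do what no finite Hilbert system can. First, full computation tree logic $\CTL$ has no axiomatisation by finitely many axiom schemes and schematic rules. Thus Reynolds' rule of auxiliary atoms cannot be traded for finitely many ordinary rules. The logic $\ATL$ has no such axiomatisation either. Second, we give a calculus with finitely many rule schemes whose finite proofs derive exactly the bundled version of $\CTL$, and whose local progress proofs derive exactly $\CTL$.
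\end{abstract}

\section{Introduction}

Once proofs may have infinite branches, a condition is needed to say which branches are acceptable. A \emph{local progress condition} designates some premises of the rules and asks that every infinite branch visit them again and again. Shamkanov \cite{Shamkanov} showed that this turns a calculus for $\mathsf{K4}$ into one for $\mathsf{GL}$. Similar calculi exist for $\mathsf{Grz}$ \cite{SavateevShamkanov} and for further provability logics \cite{Bimodal,Sacchetti}. Sierra Miranda, Studer and Zenger \cite{SSZ} develop a general theory of translations between such calculi. They ask which logics have one, and suggest logics within the alternation-free $\mu$-calculus as candidates.

Each of the logics just named has a finite Hilbert system, so its infinite proofs are a convenience. It is natural to ask whether they can be a necessity. Cyclic proofs with a trace condition can be stronger than a given system of explicit induction \cite{BerardiTatsuta}, although translations into inductive proofs are available in other settings \cite{GrotenhuisOtten}. We are after a stronger separation: a logic that has a local progress calculus, and no finite system at all.

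Our example is the full computation tree logic $\CTL$ of Emerson and Halpern \cite{EmersonHalpern}, which is not contained in the alternation-free $\mu$-calculus. Its axiomatisation has a long history. Stirling \cite{Stirling} gave a finite system for the \emph{bundled} semantics, where path quantifiers range over a given set of paths that need not be closed under limits. Reynolds \cite{Reynolds01} obtained completeness for $\CTL$ itself by adding a limit closure axiom and the rule of \emph{auxiliary atoms}. This rule has an instance for every finite automaton and a side condition that certain atoms be fresh. It can be avoided if past operators are added to the language \cite{Reynolds05}, and the fragment $\mathsf{ECTL}$ has an ordinary finite axiomatisation \cite{Kashima}. As far as we know, it has remained open whether $\CTL$ has one. The tableaux and cyclic calculi for $\CTL$ in \cite{FLL,ALM} follow traces of formulas, either directly or through annotations.

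We prove two results. The first is that $\CTL$ \emph{is not finitely axiomatisable} (Theorem~\ref{th:nfa}). We allow arbitrary schematic rules, including those that preserve validity without preserving truth in a model. The proof also applies to the alternating-time logic $\ATL$ of \cite{AHK}. The second result is that $\CTL$ \emph{has a local progress calculus with finitely many rule schemes} (Theorem~\ref{th:main}). The calculus has cut, and it uses no fresh atoms, names or ordinals. All of its rules are sound for bundles. Limit closure comes from the infinite branches alone, as L\"ob's axiom does in the calculus for $\mathsf{GL}$.

Several ingredients are borrowed. The first proof is a pigeonhole argument on colours, in the spirit of Monk \cite{Monk}. Our calculus uses the breakpoints of Miyano and Hayashi \cite{MiyanoHayashi}. The idea of controlling the limit paths of a bundle by a deterministic automaton is due to Reynolds \cite{Reynolds01}. Our completeness proof combines it with the signatures of Streett and Emerson \cite{StreettEmerson}, computed inside the definable sets, as in Kozen's treatment of least fixed points \cite{Kozen}.

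Some familiarity with automata on infinite words will be helpful; see \cite{DiekertGastin,Thomas97}. Section~2 fixes notation and states the known results we use. Section~3 proves that there is no finite axiomatisation. Section~4 presents the calculus and shows that it is sound and complete.

\section{Computation tree logic}

\subsection{Basic definitions}

Formulas are given by the grammar
\[
\varphi ::= p \mid \top \mid \neg\varphi \mid \varphi\wedge\varphi \mid \X\varphi \mid \varphi\U\varphi \mid \A\varphi ,
\]
where $p$ ranges over an infinite set of atoms. We define $\bot$, $\vee$ and $\to$ as usual, and put $\F\varphi=\top\U\varphi$, $\G\varphi=\neg\F\neg\varphi$, $\varphi\R\psi=\neg(\neg\varphi\U\neg\psi)$ and $\E\varphi=\neg\A\neg\varphi$. A \emph{state formula} is a Boolean combination of atoms, $\top$ and formulas $\A\varphi$.

A \emph{model} is a set of states with a serial successor relation and a valuation of the atoms. Paths are infinite unless stated otherwise. We write $\pi(k)$ for the $k$-th state of a path $\pi$, and $\pi^k$ for the suffix that starts there.

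\begin{definition}
A \emph{bundle} on a model is a set $B$ of paths such that every state begins a path in $B$, and such that $\pi\in B$ iff $\pi^1\in B$, for every path $\pi$. Truth at $\pi\in B$ is defined by the Boolean clauses and the following ones.
\begin{enumerate}
\item $\pi\models p$ iff $p$ is true at $\pi(0)$.
\item $\pi\models\X\varphi$ iff $\pi^1\models\varphi$.
\item $\pi\models\varphi\U\psi$ iff there is $k$ with $\pi^k\models\psi$ and $\pi^l\models\varphi$ for all $l<k$.
\item $\pi\models\A\varphi$ iff $\pi'\models\varphi$ for all $\pi'\in B$ with $\pi'(0)=\pi(0)$.
\end{enumerate}
A formula is \emph{bundle valid} if it is true at all paths of all bundles. It is \emph{valid} if this holds for the bundles that contain all paths of their model. The set of valid formulas is $\CTL$.
\end{definition}

When no bundle is mentioned, we mean the bundle of all paths. The truth of a state formula depends only on the first state of the path. Every finite path can be continued to a path of any given bundle. Up to deleting unused transitions, bundles are the suffix and fusion closed sets of paths of \cite{Stirling,Reynolds01}.

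\subsection{Calculi}

\begin{definition}
A \emph{scheme} is built like a formula, with metavariables in place of atoms. Some metavariables are declared to be \emph{state metavariables}. An \emph{instantiation} $\sigma$ maps metavariables to formulas, and state metavariables to state formulas.

A \emph{schematic rule} has the form $\chi_1,\dots,\chi_k/\chi_0$, where the $\chi_i$ are schemes. Axiom schemes are the case $k=0$. The \emph{size} of the rule is the number of subschemes of $\chi_0,\dots,\chi_k$. The rule is \emph{admissible} if $\sigma\chi_0$ is valid whenever $\sigma\chi_1,\dots,\sigma\chi_k$ are.
\end{definition}

Systems with a rule of uniform substitution are covered by reading their atoms as state metavariables.

\begin{fact}[Stirling \cite{Stirling}; see also \cite{Reynolds01}]\label{fact:bundle}
There is a system $\Bun$, consisting of finitely many axiom schemes, modus ponens and the rules $\varphi/\G\varphi$ and $\varphi/\A\varphi$, that derives exactly the bundle valid formulas.
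\end{fact}

Following \cite{SSZ}, a \emph{local progress calculus} is a sequent calculus in which some premises of rule instances are declared to \emph{make progress}. A \emph{proof} is a possibly infinite tree of rule instances, in which every infinite branch passes through infinitely many such premises. It is \emph{cyclic} if it has only finitely many distinct subtrees.

\subsection{Words and automata}

Let $P$ be a finite list of state formulas. A \emph{letter} is a truth assignment to $P$, which we identify with the corresponding conjunction. Let $\Sigma$ be the set of letters. Every state of a model with a bundle has a letter, so every path has a word in $\Sigma^\omega$.

A \emph{temporal formula} over $P$ is built from the members of $P$ by Boolean connectives, $\X$ and $\U$. It defines a subset of $\Sigma^\omega$, and it is true at a path iff it is true of the word of that path. Hence a temporal formula that is true of all words is bundle valid.

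A \emph{literal} is a Boolean combination of members of $P$. A temporal formula is \emph{positive} if it is built from literals by $\wedge$, $\vee$, $\X$, $\U$ and $\R$. Its subformulas are taken with respect to this grammar. A positive formula is \emph{tidy} if it does not begin with $\X$ and has no subformula $\X\X\delta$. Every temporal formula is equivalent to a tidy one, since we can push negations inwards and replace $\delta$ by $\delta\wedge\delta$ where necessary.

A finite semigroup is \emph{aperiodic} if there is $k$ with $m^k=m^{k+1}$ for all of its elements $m$. A morphism $h:\Sigma^+\to S$ \emph{recognises} a subset of $\Sigma^\omega$, or a formula defining it, if membership of $u_0u_1u_2\cdots$ depends only on the sequence $h(u_0),h(u_1),\dots$. A deterministic automaton is \emph{counter-free} if its transition semigroup is aperiodic.

\begin{fact}\label{fact:words}
Let $L\subseteq\Sigma^\omega$.
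\begin{enumerate}
\item $L$ is defined by a temporal formula iff it is first-order definable, iff it is recognised by a morphism onto a finite aperiodic semigroup. For such a morphism $h$, each set $h^{-1}(m)$ of finite words is first-order definable. (See \cite{DiekertGastin}.)
\item If $L$ is first-order definable, then it is accepted by a counter-free deterministic Muller automaton \cite{Thomas81}.
\item If $L$ is defined by a temporal formula and has the form $K\Sigma^\omega$ with $K\subseteq\Sigma^*$, then it is defined by a positive formula without $\R$ \cite{CMP,SickertEsparza}.
\end{enumerate}
\end{fact}

Our parity automata carry priorities on transitions. They accept if the highest priority met infinitely often is even.

\begin{lemma}\label{lm:automaton}
Let $L$ be defined by a temporal formula. There are a deterministic parity automaton $D$ for $L$, tidy formulas $\gamma_s$ for $s\in D$, and a morphism $h$ onto a finite aperiodic semigroup $S$ such that:
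\begin{enumerate}
\item $\gamma_s$ defines the set of words accepted from $s$, and $h$ recognises all subformulas of $\gamma_s$;
\item $h(u)$ determines, for each $s$, the state reached from $s$ by reading $u$ and the highest priority met on the way.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply the latest appearance record construction \cite{Thomas97} to the automaton of Fact~\ref{fact:words}(ii), and keep only the reachable states. The result $D$ is counter-free. Indeed, after reading a high power of $u$ the Muller automaton is in a state on which $u$ loops. One more copy of $u$ moves the states of this loop to the front of the record, and further copies leave the record unchanged. It follows that the data in (ii) form an aperiodic semigroup.

If $s$ is reached by reading $u$, then the set accepted from $s$ is $\{\rho\mid u\rho\in L\}$. It is first-order definable, which gives $\gamma_s$. Let $h$ be the product of the morphism given by the data in (ii) with aperiodic morphisms recognising the subformulas of the $\gamma_s$, and let $S$ be its image.
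\end{proof}

\section{Finite axiomatisations}

Suppose that every state has successors of $n$ different colours. Then some path shows every colour infinitely often. We will delete these paths and prove that a rule of small size cannot notice the difference.

\subsection{Coloured models}

Fix $n\ge2$ and atoms $q_1,\dots,q_n$. An \emph{$n$-model} is a model in which all other atoms are false everywhere. A state has \emph{colour} $c$ if it satisfies $\hat q_c=q_c\wedge\bigwedge_{d\neq c}\neg q_d$. Put
\begin{gather*}
\kappa=\A\G\Big(\bigvee_c\hat q_c\wedge\bigwedge_c\E\X\hat q_c\Big),\qquad
\bad=\F\kappa\wedge\bigwedge_c\G\F q_c,\\
\Lambda_n=\kappa\to\E\bigwedge_c\G\F q_c .
\end{gather*}
The states that satisfy $\kappa$ form the \emph{core} of the model. The core is closed under successors. From a core state of colour $c$ there is a path with any given colour sequence beginning with $c$. In particular, $\Lambda_n$ is valid.

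\begin{definition}
A path of an $n$-model is \emph{bad} if it satisfies $\bad$, and \emph{good} otherwise. A sequence of colours is \emph{good} if some colour occurs in it only finitely often. The good paths form a bundle, and we write $\models_n$ for truth in this bundle. Let $L_n$ be the set of formulas that hold under $\models_n$ at all good paths of all $n$-models.
\end{definition}

We have $\Lambda_n\notin L_n$, as the complete graph on the $n$ colours shows. Let $\varphi^+$ be obtained from $\varphi$ by recursively replacing $\A\psi$ with $\A(\bad\vee\psi^+)$.

\begin{lemma}\label{lm:core}
For every formula $\varphi$ there is a formula $\varphi^0$ without $\A$, in the atoms $q_1,\dots,q_n$, such that the following hold for all good paths $\pi,\pi'$ of any $n$-model.
\begin{enumerate}
\item $\pi\models_n\varphi$ iff $\pi\models\varphi^+$.
\item If $\pi$ lies in the core, then $\pi\models_n\varphi$ iff $\pi\models\varphi^0$.
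\item If $\pi$ and $\pi'$ agree up to and including a core state, and have the same colours from there on, then $\pi\models_n\varphi$ iff $\pi'\models_n\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items (i) and (ii) are inductions on $\varphi$. Other atoms are replaced by $\bot$. For $(\A\psi)^0$ take the disjunction of those $q_c$ such that $\psi^0$ is true of all good colour sequences beginning with $c$. In (iii), corresponding states of the two paths satisfy the same state formulas under $\models_n$, by (ii).
\end{proof}

By (ii), we may write $\rho\models_n\varphi$ for a good colour sequence $\rho$.

\subsection{Schematic rules}

The next lemma compares $L_n$ with $\CTL$ on a small set of schemes. The formulas substituted into the schemes may be arbitrarily large.

\begin{lemma}\label{lm:transfer}
Let $\Phi$ be a set of at most $m$ schemes that is closed under subschemes, and let $n>2^{2^m}$. For every instantiation $\sigma$ there is an instantiation $\tau$ such that, for all $\chi\in\Phi$,
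\[
\sigma\chi\in L_n\quad\text{iff}\quad\tau\chi\text{ is valid}.
\]
\end{lemma}
\begin{proof}
The \emph{type} of a good path or good colour sequence $\pi$ is
\[
t(\pi)=\{\chi\in\Phi\mid\pi\models_n\sigma\chi\}.
\]
Let $T_c$ be the set of types of the good sequences that begin with the colour $c$. There are at most $2^{2^m}$ sets of types, so $T_i=T_j$ for some colours $i\neq j$. For any colour sequence $\rho$, let $\bar\rho$ be the result of replacing $i$ by $j$ throughout. Then $\bar\rho$ is good and $t(\bar\rho)\in T_{\rho(0)}$. For each colour $c$ and each $Y\in T_c$, fix a good sequence $\rho_{c,Y}$ of type $Y$ that begins with $c$.

\emph{Types for all paths.} Let $\pi$ be a bad path of an $n$-model. Let $\pi(k)$ be its first core state, and let $\rho$ be the colour sequence of $\pi^k$. Put $c=\rho(0)$ and $Y=t(\bar\rho)$. Choose a path $\pi'$ that agrees with $\pi$ up to $\pi(k)$ and has the colour sequence $\rho_{c,Y}$ from position $k$ on. If $\pi$ is good, put $\pi'=\pi$. In both cases $\pi'$ is good and starts where $\pi$ does. Define
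\[
t^*(\pi)=t(\pi').
\]
By Lemma~\ref{lm:core}(iii), this does not depend on the choice of $\pi'$.

We claim that along every path the sets $t^*(\pi^l)$ obey the truth clauses for the Boolean connectives, $\X$ and $\U$. For good paths this is clear. For a bad path, in the notation above, we have
\[
t^*(\pi^l)=t((\pi')^l)\ \text{ for } l\le k,\qquad
t^*(\pi^l)=t(\bar\rho^{\,l-k})\ \text{ for } l\ge k .
\]
So the sets at any two consecutive positions are the types of some good path and of its tail. This gives the Boolean clauses, the clause for $\X$, and the law that $\chi\U\psi$ holds iff $\psi$ holds or both $\chi$ holds and $\chi\U\psi$ holds next. The full clause for $\U$ holds at positions $l\ge k$, where we are reading types along $\bar\rho$. By the law just stated it then holds at positions $k-1,\dots,0$ too.

The clause for $\A$ holds as well, with $\A$ ranging over all paths. Indeed, $\A\psi\in t(\pi')$ iff $\psi$ belongs to $t(\pi_1)$ for all good $\pi_1$ starting at $\pi(0)$. These types are exactly the sets $t^*(\pi_1)$ for arbitrary $\pi_1$ starting at $\pi(0)$.

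\emph{Definability.} We now find, for each metavariable $\xi\in\Phi$, a formula $\tau\xi$ in the atoms $q_1,\dots,q_n$ such that in all $n$-models
\begin{equation}\label{eq:def}
\pi\models\tau\xi\quad\text{iff}\quad\xi\in t^*(\pi).
\end{equation}
We may assume that $\sigma$ uses only these atoms, by replacing all others with $\bot$. For a type $Y$, let $\eta_Y$ be the conjunction of the formulas $(\sigma\chi)^0$ for $\chi\in Y$ and $\neg(\sigma\chi)^0$ for $\chi\in\Phi\setminus Y$, with $q_i$ replaced by $\bot$ and $q_j$ by $q_i\vee q_j$. A core path with colour sequence $\rho$ satisfies $\eta_Y$ iff $t(\bar\rho)=Y$.

Next fix a good sequence $\rho$. Let $[\gamma]$ be $\top$ if $\rho\models_n\gamma$, and $\bot$ otherwise. Define
\[
\gamma^\rho=(\kappa\wedge[\gamma])\vee(\neg\kappa\wedge\tilde\gamma),
\]
where $\tilde\gamma=\gamma^+$ if $\gamma$ is an atom, $\top$ or begins with $\A$, and
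\begin{gather*}
\widetilde{\neg\gamma}=\neg\gamma^\rho,\qquad
\widetilde{\gamma\wedge\delta}=\gamma^\rho\wedge\delta^\rho,\qquad
\widetilde{\X\gamma}=\X\gamma^\rho,\\
\widetilde{\gamma\U\delta}=(\neg\kappa\wedge\gamma^\rho)\U\big((\neg\kappa\wedge\delta^\rho)\vee(\kappa\wedge[\gamma\U\delta])\big).
\end{gather*}
Suppose that $\pi$ has a first core state and that its colour is $\rho(0)$. Induction on $\gamma$ shows that $\pi\models\gamma^\rho$ iff $\gamma$ holds under $\models_n$ at a path that follows $\pi$ up to this state and has the colour sequence $\rho$ from there on. Hence \eqref{eq:def} holds for
\[
\tau\xi=\big(\neg\bad\wedge(\sigma\xi)^+\big)\vee
\bigvee_{c,\ Y\in T_c}\Big(\bad\wedge\big(\neg\kappa\U(\kappa\wedge q_c\wedge\eta_Y)\big)\wedge(\sigma\xi)^{\rho_{c,Y}}\Big).
\]
If $\xi$ is a state metavariable, then both sides of \eqref{eq:def} depend only on $\pi(0)$. In that case we prefix the formula with $\A$, so that $\tau$ is an instantiation.

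\emph{Conclusion.} Since $t^*$ obeys all the truth clauses, \eqref{eq:def} extends by induction from metavariables to all $\chi\in\Phi$. The formula $\tau\chi$ contains only the atoms $q_1,\dots,q_n$. So it is valid iff $\chi\in t^*(\pi)$ for all paths $\pi$ of all $n$-models. This holds iff $\chi\in t(\pi)$ for all good $\pi$, that is, iff $\sigma\chi\in L_n$.
\end{proof}

\begin{theorem}\label{th:nfa}
If $n>2^{2^m}$, then the valid state formula $\Lambda_n$ is not derivable by admissible schematic rules of size at most $m$. In particular, no finite set of axiom schemes and schematic rules derives exactly the formulas of $\CTL$.
\end{theorem}
\begin{proof}
Let $\chi_1,\dots,\chi_k/\chi_0$ be admissible and of size at most $m$, and suppose that $\sigma\chi_1,\dots,\sigma\chi_k\in L_n$. Apply Lemma~\ref{lm:transfer} to the subschemes of the rule. Then $\tau\chi_1,\dots,\tau\chi_k$ are valid, so $\tau\chi_0$ is valid, so $\sigma\chi_0\in L_n$. Thus $L_n$ is closed under all these rules, and it does not contain $\Lambda_n$. For the last statement, note that every rule of a sound and complete system is admissible.
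\end{proof}

The theorem passes to sequent calculi whose sequents can be read as formulas. Call a calculus \emph{finitely based} if it comes with such a reading and with a finite set of admissible schematic rules from which, under the reading, the conclusion of each rule instance can be derived from its premises.

\begin{corollary}\label{cor:sequent}
For every finitely based calculus there is a valid formula that is not the reading of any sequent with a finite proof. \qed
\end{corollary}

\subsection{Alternating time}

Fix agents $1,\dots,N$, where $N\geq1$. The logic $\ATL$ \cite{AHK} replaces $\A$ by quantifiers $\coal{C}$, one for each set $C$ of agents. In its models the agents choose actions simultaneously, and these determine the next state. The formula $\coal{C}\varphi$ says that $C$ has a strategy, with perfect recall, all of whose outcomes from the present state satisfy $\varphi$. We put $\A=\coal{\varnothing}$.

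\begin{theorem}
No finite set of axiom schemes and schematic rules derives exactly the valid formulas of $\ATL$.
\end{theorem}
\begin{proof}
Replace $\E\X\hat q_c$ by $\coal{1}\X\hat q_c$ in $\kappa$. In the core, agent $1$ can now force any colour sequence, so $\Lambda_n$ is still valid. Define $\models_n$ by Lemma~\ref{lm:core}(i), where
\[
(\coal{C}\psi)^+=\begin{cases}\coal{C}(\neg\bad\wedge\psi^+)&\text{if }1\in C,\\ \coal{C}(\bad\vee\psi^+)&\text{if }1\notin C.\end{cases}
\]
The complete graph on the colours, with agent $1$ choosing the moves, shows that $\Lambda_n\notin L_n$. At a core state of colour $c$, the formula $\coal{C}\psi$ holds under $\models_n$ iff $\psi$ holds on some (if $1\in C$) or on all (if $1\notin C$) good sequences beginning with $c$. So Lemma~\ref{lm:core} remains true.

In Lemma~\ref{lm:transfer} only the clause for quantifiers needs a new proof. We must show that $\coal{C}\psi\in t^*(\pi)$ iff $C$ has a strategy from $\pi(0)$ with $\psi\in t^*(\pi_1)$ for all outcomes $\pi_1$.

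Let $1\in C$. The left side says that some strategy has only good outcomes, all with $\psi$ in their type. This implies the right side. Conversely, take a strategy as on the right, and follow it until the play enters the core. At that moment pick an outcome $\pi_1$ extending the play, and let agent $1$ force the colours of $\pi_1'$. All outcomes of the new strategy are good and have $\psi$ in their type.

Let $1\notin C$. The left side says that some strategy has $\psi$ in the type of all of its good outcomes. This follows from the right side. Conversely, let $\pi_1$ be a bad outcome of such a strategy. By forcing colours from the first core state on, agent $1$ produces a good outcome of type $t(\pi_1')$. Hence $\psi\in t^*(\pi_1)$.

The proof of Theorem~\ref{th:nfa} now applies unchanged.
\end{proof}

\section{A local progress calculus for $\CTL$}

\subsection{The calculus}

The calculus $\Binf$ has three kinds of sequents. The first two are $\vdash_0\varphi$ and $\vdash\varphi$, both read as $\varphi$. The third kind are the \emph{path sequents}
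\[
\alpha\mid\Theta\Rightarrow\Gamma,\qquad\text{read as}\qquad\alpha\wedge\bigwedge\Theta\to\E\bigwedge\Gamma .
\]
Here $\alpha$ is a formula and $\Theta$ is a finite set of formulas, called the \emph{clock}. The finite set $\Gamma$ consists of formulas marked either as \emph{free}, $\gamma^\circ$, or as \emph{due}, $\gamma^\bullet$. The reading ignores the marks. We write $\X\Gamma$ for the result of prefixing each member of $\Gamma$ with $\X$, keeping its mark. For a set $\Delta$ of formulas, $\Delta^\circ$ and $\Delta^\bullet$ have all members free and due, respectively.

The idea is to build a path for $\Gamma$ out of finite pieces of paths that are known to exist. The clock limits the time spent on one piece. We may switch to the next piece only when nothing is due.

The \emph{alternatives} of a formula are the following sets.
\[
\begin{array}{ll@{\qquad}ll}
\gamma\wedge\delta: & \{\gamma,\delta\} &
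\gamma\U\delta: & \{\delta\},\ \{\gamma,\X(\gamma\U\delta)\}\\[2pt]
\gamma\vee\delta: & \{\gamma\},\ \{\delta\} &
\gamma\R\delta: & \{\gamma,\delta\},\ \{\delta,\X(\gamma\R\delta)\}
\end{array}
\]

\begin{definition}
The rules of $\Binf$ are the axioms and rules of $\Bun$, once for $\vdash_0$ and once for $\vdash$, together with the following.
\begin{gather*}
\frac{\alpha\mid\varnothing\Rightarrow\gamma^\circ}{\vdash\alpha\to\E\gamma}\ \rn{Path}
\qquad\qquad
\frac{}{\bot\mid\Theta\Rightarrow\Gamma}\ \bot
\qquad\qquad
\frac{\alpha\wedge\gamma\mid\Theta\Rightarrow\Gamma}{\alpha\mid\Theta,\gamma\Rightarrow\Gamma}\ \rn{Move}
\\[8pt]
\frac{\vdash_0\alpha\to\alpha_1\vee\alpha_2\qquad\alpha_1\mid\Theta\Rightarrow\Gamma\qquad\alpha_2\mid\Theta\Rightarrow\Gamma}{\alpha\mid\Theta\Rightarrow\Gamma}\ \rn{Cut}
\\[8pt]
\frac{\alpha\mid\Theta,\Xi\Rightarrow\Gamma\quad\text{for all alternatives }\Xi\text{ of }\gamma}{\alpha\mid\Theta,\gamma\Rightarrow\Gamma}\ \rn{Left}
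\\[8pt]
\frac{\alpha\mid\Theta\Rightarrow\Gamma,\Xi'}{\alpha\mid\Theta\Rightarrow\Gamma,\gamma^{*}}\ \rn{Right}
\qquad\qquad
\frac{\vdash_0\alpha\to\A\gamma\qquad\alpha\mid\Theta\Rightarrow\Gamma}{\alpha\mid\Theta\Rightarrow\Gamma,\gamma^{*}}\ \rn{State}
\\[8pt]
\frac{\alpha\mid\Theta\Rightarrow\Gamma}{\X\alpha\mid\X\Theta\Rightarrow\X\Gamma}\ \rn{Next}\ (\Theta\neq\varnothing)
\qquad\qquad
\frac{\alpha\mid\theta\Rightarrow\Delta^\bullet}{\E(\alpha\wedge\theta)\mid\Theta\Rightarrow\Delta^\circ}\ \rn{Switch}
\end{gather*}
Here $*$ stands for either mark. In \rn{Left}, the formula $\gamma$ is a conjunction, a disjunction or an until formula. In \rn{Right}, $\Xi'$ is one alternative of $\gamma$ with all members free, with one exception: if $\gamma$ is a due until formula, then $\X\gamma$ in its second alternative is due. The only premise that makes progress is the premise of \rn{Next}.
\end{definition}

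Every rule preserves the property of being true at all paths of a given bundle. So for each rule instance, the formula $\A\G(\text{premises})\to\text{conclusion}$ is bundle valid. By Fact~\ref{fact:bundle}, the calculus is finitely based, and $\vdash\varphi$ has a finite proof iff $\varphi$ is bundle valid.

\subsection{Soundness}

\begin{theorem}\label{th:sound}
If $\vdash\varphi$ has a proof in $\Binf$, then $\varphi$ is valid.
\end{theorem}
\begin{proof}
No progress is made above a sequent $\vdash_0\psi$, or between sequents $\vdash\psi$. By K\"onig's Lemma, the proofs of the former are finite, and the latter form a finite part at the root. So it suffices to show that a provable path sequent $\alpha\mid\Theta\Rightarrow\Gamma$ has a valid reading.

Let $\pi\models\alpha\wedge\bigwedge\Theta$. We walk up the proof through path sequents, keeping a \emph{current path} that satisfies the whole left side of the current sequent. At \rn{Cut} we choose a premise whose left side is true. At \rn{Left} we choose a true alternative, taking the first one for an until formula whenever it is true. At \rn{Next} we pass to the tail of the current path. At \rn{Switch} we pass to a path that starts at the same state and satisfies $\alpha\wedge\theta$. We never meet the axiom $\bot$. So the branch is infinite, and it passes through \rn{Next} infinitely often.

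Say that a sequent on the branch is \emph{at time $k$} if it is preceded by $k$ applications of \rn{Next}. Let $\varrho(k)$ be the first state of the current paths at time $k$. Then $\varrho$ is a path with $\varrho(0)=\pi(0)$.

\emph{The branch passes through \rn{Switch} infinitely often.} For a formula $\gamma$ true at a path $\pi$, define a number $d(\gamma,\pi)$ as follows.
\begin{enumerate}
\item $d(\X\gamma,\pi)=d(\gamma,\pi^1)+1$.
\item For a conjunction or disjunction, take the maximum over its true components.
\item $d(\gamma\U\delta,\pi)$ is $d(\delta,\pi)$ if $\pi\models\delta$. Otherwise it is the maximum of $d(\gamma,\pi)$ and $d(\gamma\U\delta,\pi^1)+1$.
\item In all other cases $d(\gamma,\pi)=0$.
\end{enumerate}
This is a recursion on the formula, with a side recursion in (iii) on the distance to the first position where $\delta$ holds. Consider the maximum of $d$ over the clock, at the current path. No rule other than \rn{Switch} increases it. The rule \rn{Next} decreases it, because its clock is not empty. The claim follows.

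\emph{Every formula $\gamma$ that occurs on the right at time $k$ is true at $\varrho^k$.} We use induction on $\gamma$. If $\gamma$ is removed by \rn{State}, then $\A\gamma$ holds at $\varrho(k)$ and we are done. Otherwise, either $\gamma=\X\delta$ and $\delta$ occurs at time $k+1$, or $\gamma$ is principal in \rn{Right} at time $k$. For $\X$, $\wedge$ and $\vee$, the induction hypothesis now applies directly.

Let $\gamma$ be $\gamma_1\U\gamma_2$ or $\gamma_1\R\gamma_2$, and suppose that it is false at $\varrho^k$. By the induction hypothesis, its first alternative is not the one chosen. So the second is chosen, its first member is true, and $\X\gamma$ is false. A false formula is not removed by \rn{State}. Thus $\gamma$ occurs at time $k+1$ and is false there. Repeating the argument, we get an unbroken thread of occurrences of $\gamma$ and $\X\gamma$, in which the second alternative is always chosen. In the case of $\R$, the formula $\gamma_2$ is then true at all times from $k$ on, so $\gamma$ was true after all. In the case of $\U$, the thread becomes due at the next \rn{Switch} and stays due. This rules out a further \rn{Switch}, contrary to the previous claim.

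Hence $\varrho\models\bigwedge\Gamma$, and so $\pi\models\E\bigwedge\Gamma$.
\end{proof}

\subsection{Limit formulas}

We now isolate the formulas for which infinite branches are needed. Let $P$ and $\Sigma$ be as in Section~2.3, and let $h:\Sigma^+\to S$ be a morphism onto a finite aperiodic semigroup. Let $m\in S$ and let $z$ be a state formula. Append $z$ to the list $P$, and let $h$ ignore its truth value. Consider the words that have a nonempty prefix $u$ with $h(u)=m$, followed by a letter in which $z$ is true. By Fact~\ref{fact:words}, they are defined by a positive formula without $\R$. We denote this formula by $\langle m\rangle z$.

\begin{definition}
A \emph{limit formula} is a formula
\[
z\wedge\A\G(z\to\E\langle e\rangle z)\to\E\gamma ,
\]
where $e\in S$ is idempotent, $\gamma$ is a tidy formula over $P$ all of whose subformulas are recognised by $h$, and $\gamma$ is true of all words in $h^{-1}(e)^\omega$.
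\end{definition}

\begin{lemma}\label{lm:limit}
If $\varphi$ is a limit formula, then $\vdash\varphi$ has a cyclic proof in $\Binf$.
\end{lemma}
\begin{proof}
The rules are closed under substitution of state formulas for atoms. So we may assume that $z$ and the members of $P$ are distinct atoms. Letters now include a value for $z$. Put $\theta=\langle e\rangle z$ and $H=\A\G(z\to\E\theta)$. Let $S^1$ be $S$ with a new identity $1$, which is the value under $h$ of the empty word.

For $g,f\in S^1$, let $\lambda_{g,f}$ be a temporal formula saying the following of a word. There is a possibly empty prefix $v$ with $g\,h(v)=e$ that is followed by a letter in which $z$ is true, and the shortest such $v$ has $h(v)=f$. Such a formula exists by Fact~\ref{fact:words}(i). The implications $\theta\to\lambda_{1,e}$ and $\lambda_{e,1}\to z$ are true of all words. For $f\neq1$, so is
\begin{equation}\label{eq:step}
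\lambda_{g,f}\to\bigvee_{a,f'}\big(a\wedge\X\lambda_{g\,h(a),f'}\big).
\end{equation}
Here $a\in\Sigma$ and $f'\in S^1$ range over the pairs with $h(a)f'=f$ such that $g\neq e$ or $z$ is false in $a$. All bundle valid implications are available as side premises, by Fact~\ref{fact:bundle}.

Let $\tp(f)$ be the set of subformulas of $\gamma$ that are true of $v\rho$, where $h(v)=f$ and $\rho\in h^{-1}(e)^\omega$. As $h$ recognises these subformulas, the choice of $v$ and $\rho$ does not matter. We have $\gamma\in\tp(1)=\tp(e)$.

We build the proof from the root upwards, in rounds. Each round starts at a sequent
\[
H\wedge\lambda_{g,f}\mid\Theta\Rightarrow\Gamma .
\]
Let $u$ be the word of the letters chosen in the rounds since the last \rn{Switch}. We maintain three invariants.
\begin{itemize}
\item[(a)] We have $g=h(u)$ and $gf=e$. No prefix $u'a$ of $u$ has $h(u')=e$ with $z$ true in $a$.
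\item[(b)] If a word $\rho$ satisfies $\bigwedge\Theta$, then $u\rho$ satisfies $\theta$.
\item[(c)] The formulas of $\Gamma$ belong to $\tp(f)$, and none begins with $\X$.
\end{itemize}
The implication
\begin{equation}\label{eq:switch}
z\wedge H\to\E\big((H\wedge\lambda_{1,e})\wedge\theta\big)
\end{equation}
is bundle valid. So \rn{Path}, \rn{Cut} and \rn{Switch} lead from the root to the sequent $H\wedge\lambda_{1,e}\mid\theta\Rightarrow\gamma^\bullet$, which satisfies the invariants.

\emph{A round with $f\neq1$.} Use \rn{Cut} and \eqref{eq:step} to split into cases. (If there are none, close with $\bot$.) The case $(a,f')$ has the left formula $\alpha=H\wedge a\wedge\X\lambda_{g',f'}$, where $g'=g\,h(a)$. Invariant (a) holds for $ua$, $g'$ and $f'$.

Apply \rn{Left} until the clocks contain only literals and formulas beginning with $\X$. If one of the literals is false in $a$, close the branch by \rn{Move}, \rn{Cut} and $\bot$. Otherwise remove the literals by \rn{Move} and \rn{Cut}, leaving a clock $\X\Theta'$. Each alternative of a formula implies that formula, so (b) holds for $ua$ and $\Theta'$. Moreover $\Theta'\neq\varnothing$. If not, $ua\,b^\omega$ would satisfy $\theta$ for a letter $b$ in which $z$ is false, contradicting (a).

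On the right, fix $v$ with $h(v)=f'$ and $\rho\in h^{-1}(e)^\omega$. The word $av\rho$ satisfies $\Gamma$ by (c). Apply \rn{Right} until only literals and formulas beginning with $\X$ remain. Always choose an alternative that is true of $av\rho$, and prefer the first one for until formulas. The literals are true in $a$, so \rn{State} removes them. What remains is a set $\X\Gamma'$ whose formulas are true of $av\rho$. Since $\gamma$ is tidy, (c) holds for $\Gamma'$ and $f'$. Finally, $\alpha\to\X(H\wedge\lambda_{g',f'})$ is bundle valid. So \rn{Cut} and \rn{Next} lead to $H\wedge\lambda_{g',f'}\mid\Theta'\Rightarrow\Gamma'$, where the next round starts.

\emph{A round with $f=1$.} Then $h(u)=g=e$. Write $u=a_0\cdots a_{k-1}$, and let $f_l$ be the value of $f$ in the round that chose $a_l$. Then $f_l=h(a_l\cdots a_{k-1})$. So $\tp(f_l)$ consists of the subformulas true at position $l$ of $u^\omega$.

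We claim that nothing in $\Gamma$ is due. By (c), a formula that was due after the last \rn{Switch} does not begin with $\X$. So it left only free formulas after the first round, unless it is an until formula $\delta\U\delta'$. In that case it is true of $u^\omega$, and by periodicity $\delta'$ holds at some position $l<k$. The first alternative was then chosen, in the round of $a_l$ at the latest. This proves the claim.

As $\lambda_{e,1}$ implies $z$, we can use \eqref{eq:switch}, \rn{Cut} and \rn{Switch} to reach the sequent $H\wedge\lambda_{1,e}\mid\theta\Rightarrow\Gamma'$, where $\Gamma'$ is $\Gamma$ with all formulas due. The invariants hold, since $\tp(1)=\tp(e)$.

Each round is finite, and a round with $f=1$ is followed by one with $f\neq1$. Hence every infinite branch passes through \rn{Next} infinitely often. Only finitely many tuples $(g,f,\Theta,\Gamma)$ occur, and the round can be chosen to depend on this tuple alone. So the proof is cyclic.
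\end{proof}

\subsection{Completeness}

It remains to show that $\Bun$ derives every valid formula from limit formulas. Fix a formula $\varphi$. Let $P$ list the atoms of $\A\varphi$ and its subformulas that begin with $\A$. Every subformula of $\varphi$ is a temporal formula over $P$.

Call a word $\rho$ \emph{legal} if, for every position $k$ and every $\A\psi$ that is true in the letter $\rho(k)$, the word $\rho^k$ satisfies $\psi$. The word of any path in a bundle is legal. Apply Lemma~\ref{lm:automaton} to the set of \emph{illegal} words, obtaining $D$, the formulas $\gamma_s$ and $h:\Sigma^+\to S$. Let $s_0$ be the initial state of $D$. We may assume that the priorities are $0,\dots,2r-1$.

Consider a model with a bundle. A \emph{point} is a pair $(w,s)$ of a state of the model and a state of $D$. Its \emph{class} is the pair of the letter of $w$ and $s$. A \emph{step} from $(w,s)$ to $(v,t)$ is a finite path from $w$ to $v$, with at least one transition, whose word $u$ takes $D$ from $s$ to $t$. Here $u$ omits the letter of the last state. The \emph{value} of the step is $h(u)$. Its \emph{priority} is the highest priority met, which is determined by $s$ and the value. Let
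\[
I=\{(w,s)\mid w\models\A\neg\gamma_s\}.
\]
This set is closed under steps, and it contains all points $(w,s_0)$.

A family $(z_s)_{s\in D}$ of state formulas \emph{defines} the set $\{(w,s)\mid w\models z_s\}$. The sets of \emph{depth} $0$ are the Boolean combinations of $I$ and the classes. The sets of depth $d+1$ are the Boolean combinations of sets $Z$ of depth $d$ and of the sets
\[
\{x\mid\text{there is a step of value $m$ from $x$ into $Z$}\}\qquad(m\in S).
\]
If $(z_s)_s$ defines $Z$, then the displayed set is defined by $(\E\langle m\rangle z_{s\cdot m})_s$, where $s\cdot m$ is the state reached from $s$ by a word of value $m$. So for each $d$ there is a finite list of families that define all sets of depth $d$, in every model with a bundle.

Let $\Omega$ be the finite set of limit formulas for $h$ in which $\gamma$ is some $\gamma_s$, and $z$ belongs to a family in the list for depth $r+3$. In the next two lemmas we assume that the formulas of $\Omega$ are true at all paths of the bundle.

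\begin{lemma}\label{lm:wf}
Let $p$ be even, and let $Z\subseteq I$ be a nonempty set of depth $r$. Then some point of $Z$ has no step of priority $p$ into $Z$.
\end{lemma}
\begin{proof}
Suppose not. For $x,y\in Z$, write $x\leadsto_m y$ if there is a step from $x$ to $y$ of priority $p$ and value $m$. Write $x\leadsto y$ if this holds for some $m$. The relation $\leadsto$ is transitive and serial on $Z$.

Let $V(x)$ be the set of triples $(m,t,m')$ for which there are points $y_0\leadsto_m y_1\leadsto_{m'}y_2$ such that $y_1$ has automaton state $t$, and $x=y_0$ or $x\leadsto y_0$. If $x\leadsto y$, then $V(y)\subseteq V(x)$. Choose a set $V$ that is minimal among the $V(x)$ with $x\in Z$, and put $Z_0=\{x\in Z\mid V(x)=V\}$. Then $Z_0$ is nonempty and closed under $\leadsto$. Let $T$ be the set of first components of $V$. If $x\in Z_0$ and $x\leadsto_m y$, then $m\in T$, by seriality.

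From any point of $Z_0$ we can go on to make a $\leadsto$-step with any prescribed value in $T$. Composing such steps, we get a sequence $x_0\leadsto x_1\leadsto\cdots$ in $Z_0$ where the value of each step has every member of $T$ as a factor. By Ramsey's Theorem, we may assume that all $x_i$ have the same automaton state $t$, and that all steps have the same idempotent value $e$. Thus $(e,t,e)\in V$, and every $m\in T$ is a factor of $e$. Every word in $h^{-1}(e)^\omega$ is accepted from $t$, since each block leads from $t$ to $t$ with highest priority $p$. Put
\[
Z'=\{x\in Z_0\mid x\text{ has automaton state $t$, and }x\leadsto_e y\text{ for some }y\}.
\]
This is a nonempty set of depth $r+3$.

Let $x\in Z'$ and $x\leadsto_e y$. As $(e,t,e)\in V(y)$, we can continue from $y$ to a point of $Z'$, ending with a step of value $e$. The whole step from $x$ has a value $m\in T$ with $m=eme$. We claim that $m=e$. Since $m$ is a factor of $e$, we have $e=amb$ for some $a,b\in S^1$. So $e=(eae)\,m\,(ebe)$ in the aperiodic monoid $eSe$, whose identity is $e$. In an aperiodic monoid, a product is the identity only if each factor is: if $ab$ is the identity, then so is $a^kb^k$, and for large $k$ we get $a=a^{k+1}b^k=a^kb^k$. This proves the claim.

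So every point of $Z'$ has a step of value $e$ into $Z'$. Let $z$ be the $t$-th component of the listed family defining $Z'$. Then $z\to\E\langle e\rangle z$ holds at all states. By $\Omega$, so does $z\to\E\gamma_t$. This contradicts $\varnothing\neq Z'\subseteq I$.
\end{proof}

Let $\mathcal{C}$ be the finite set of classes of points of $I$. Suppose that a representative $x_c\in I$ is chosen in each $c\in\mathcal C$. The \emph{class graph} then has an edge of priority $q$ from $c$ to $c'$ whenever there is a step of priority $q$ from $x_c$ to a point of class $c'$.

\begin{lemma}\label{lm:representatives}
The representatives can be chosen so that the highest priority on every closed walk of the class graph is odd.
\end{lemma}
\begin{proof}
Put $X_{2r}=I$. For $p=2r-2,\dots,2,0$ we define a function $\rk_p:\mathcal C\to\mathbb N$, and a set $X_p\subseteq X_{p+2}$ of depth $r-p/2$ that meets every class in $\mathcal C$. Given $X_{p+2}$, start with $Y_0=\varnothing$ and let
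\begin{align*}
Z_j&=\{x\in X_{p+2}\mid\text{the class of $x$ is not in }Y_j\},\\
N_j&=\{x\in X_{p+2}\mid x\text{ has no step of priority $p$ into }Z_j\},\\
Y_{j+1}&=\{c\in\mathcal C\mid c\text{ meets }N_j\}.
\end{align*}
By induction, $Y_j\subseteq Y_{j+1}$. If $Y_j\neq\mathcal C$, then $Z_j\neq\varnothing$, so $Z_j\cap N_j\neq\varnothing$ by Lemma~\ref{lm:wf}, and the inclusion is strict. So we may define $\rk_p(c)$ as the least $j$ with $c\in Y_{j+1}$. The rank of a point is the rank of its class. Put
\[
X_p=\{x\in X_{p+2}\mid x\in N_{\rk_p(x)}\}.
\]

Consider a step of priority $q\le p$ from $x\in X_p$ to $y\in X_{p+2}$, and let $j=\rk_p(x)$. If $q=p$, then $y\notin Z_j$, so $\rk_p(y)<j$. If $q<p$, then $y\in N_j$, because a step of priority $p$ from $y$ extends to one from $x$. So $\rk_p(y)\le j$, and equality implies $y\in X_p$.

Let $\sig_p=(\rk_{2r-2},\dots,\rk_{p+2},\rk_p)$, ordered lexicographically. Downward induction on $p$, using the last paragraph, gives the following. If there is a step of priority $q\le p$ from $x\in X_p$ to $y$, then $\sig_p(y)\le\sig_p(x)$, and equality implies that $q<p$ and $y\in X_p$.

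Choose each $x_c$ in $X_0$. Along a closed walk whose highest priority $p$ is even, $\sig_p$ would never increase and would decrease at least once. This is impossible.
\end{proof}

\begin{lemma}\label{lm:derive}
If $\varphi$ is valid, then $\A\G\bigwedge\Omega\to\varphi$ is bundle valid.
\end{lemma}
\begin{proof}
Suppose that a path of some bundle satisfies $\A\G\bigwedge\Omega$ and falsifies $\varphi$. Let $w_0$ be its first state, and restrict the model to the states reachable from $w_0$. Then $\Omega$ is true at all paths of the bundle. Choose representatives by Lemma~\ref{lm:representatives}.

For each $c\in\mathcal C$, choose a nonempty finite set $\Pi_c$ of bundle paths from the state of $x_c$. We require that for each $\A\psi\in P$ that is false in the letter of $c$, some path in $\Pi_c$ falsifies $\psi$.

Define a new model as follows. Its states are the classes $c\in\mathcal C$, and the triples $(c,\pi,k)$ with $\pi\in\Pi_c$ and $k\ge1$. Each state is assigned a class: $c$ is assigned itself, and $(c,\pi,k)$ is assigned the class of the point reached from $x_c$ by $k$ transitions along $\pi$. The \emph{label} of a state is the letter of its class, and atoms are interpreted according to labels. There are two kinds of transitions:
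\begin{enumerate}
\item from $(c,\pi,k)$ to $(c,\pi,k+1)$;
\item from any state of class $c$ to $(c,\pi,1)$, for each $\pi\in\Pi_c$.
\end{enumerate}
Let $c_0$ be the class of $(w_0,s_0)$, and keep only the states reachable from $c_0$.

Take any path from $c_0$. The automaton states of its classes form the run of $D$ from $s_0$ on its word of labels. We show that this run is rejecting. If the path uses transitions of kind (ii) finitely often, then a tail of the run is the run on some $\pi\in\Pi_c$ from the automaton state of $x_c$. This run is rejecting, since $x_c\in I$. Otherwise, cut the path just before each transition of kind (ii). The pieces form an infinite walk in the class graph, and the priority of each edge is the highest priority of the run on that piece. The highest priority met infinitely often is the highest priority of some closed walk, so it is odd.

Thus all paths from $c_0$ have legal words of labels. So do all other paths, because suffixes of legal words are legal.

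We now show by induction that a member of $P$ is true at a state of the new model, with $\A$ ranging over all paths, iff it is true in the label. For atoms this holds by definition. For $\A\psi$, the induction hypothesis says that $\psi$ is true at a path iff it is true of its word of labels. If $\A\psi$ is true in the label, then by legality $\psi$ holds at all paths from the state. If not, let $c$ be the class of the state and let $\pi\in\Pi_c$ falsify $\psi$. The path that continues with $(c,\pi,1),(c,\pi,2),\dots$ has the same word as $\pi$, so it falsifies $\psi$.

Since $\A\varphi$ is false in the label of $c_0$, the formula $\varphi$ is not valid.
\end{proof}

\begin{theorem}\label{th:main}
For every formula $\varphi$ the following are equivalent.
\begin{enumerate}
\item $\varphi$ is valid.
\item $\vdash\varphi$ has a cyclic proof in $\Binf$.
\item $\vdash\varphi$ has a proof in $\Binf$.
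\end{enumerate}
\end{theorem}
\begin{proof}
Let $\varphi$ be valid. By Lemma~\ref{lm:derive} and Fact~\ref{fact:bundle}, there is a finite derivation of $\vdash\varphi$ from the sequents $\vdash\psi$ with $\psi\in\Omega$, using the rules of $\Bun$. These sequents have cyclic proofs by Lemma~\ref{lm:limit}. So (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (i) by Theorem~\ref{th:sound}.
\end{proof}

\section{Final remarks and future work}

The calculus $\Binf$ is finitely based, and with the local progress condition it is sound and complete for $\CTL$. By Corollary~\ref{cor:sequent}, no finitely based calculus achieves this with finite proofs. So local progress reaches beyond the alternation-free $\mu$-calculus, and its cycles cannot in general be replaced by finitely many induction principles, as they can for $\mathsf{GL}$ and $\mathsf{Grz}$. The proof also shows that $\Bun$ together with the limit formulas is a complete Hilbert system with no side conditions on atoms. By Theorem~\ref{th:nfa}, the schemes of any such system must grow without bound.

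Several questions remain. Our completeness proof makes heavy use of \rn{Cut} and modus ponens. We do not know whether $\CTL$ has a natural cut-free calculus with a local progress condition. If it does, the translation method of \cite{SSZ} would be the first tool to try for cut-elimination. For $\ATL$ we have only the negative result. A local progress calculus for it would have to construct strategies where ours constructs paths. Finally, Theorem~\ref{th:nfa} shows only that a derivation of $\Lambda_n$ needs a rule of size at least $\log_2\log_2 n$, and we expect that this bound can be improved.

\begin{thebibliography}{99}

\bibitem{ALM}
Afshari, B., G.~E. Leigh and G.~Men\'endez Turata, \emph{A cyclic proof system for full computation tree logic}, in: \emph{Computer Science Logic (CSL 2023)}, LIPIcs \textbf{252} (2023).

\bibitem{AHK}
Alur, R., T.~A. Henzinger and O.~Kupferman, \emph{Alternating-time temporal logic}, Journal of the ACM \textbf{49} (2002), pp.~672--713.

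\bibitem{BerardiTatsuta}
Berardi, S. and M.~Tatsuta, \emph{Explicit induction is not equivalent to cyclic proofs for classical logic with inductive definitions}, Logical Methods in Computer Science \textbf{15} (2019).

\bibitem{CMP}
Chang, E., Z.~Manna and A.~Pnueli, \emph{Characterization of temporal property classes}, in: \emph{ICALP 1992}, LNCS \textbf{623} (1992), pp.~474--486.

\bibitem{DiekertGastin}
Diekert, V. and P.~Gastin, \emph{First-order definable languages}, in: \emph{Logic and Automata: History and Perspectives}, Amsterdam University Press, 2008, pp.~261--306.

\bibitem{EmersonHalpern}
Emerson, E.~A. and J.~Y. Halpern, \emph{``Sometimes'' and ``not never'' revisited: on branching versus linear time temporal logic}, Journal of the ACM \textbf{33} (1986), pp.~151--178.

\bibitem{FLL}
Friedmann, O., M.~Latte and M.~Lange, \emph{Satisfiability games for branching-time logics}, Logical Methods in Computer Science \textbf{9} (2013).

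\bibitem{GrotenhuisOtten}
Grotenhuis, L. and D.~Otten, \emph{A direct translation from abstract cyclic proofs to inductive proofs}, arXiv:2602.12054 (2026).

\bibitem{Kashima}
Kashima, R., \emph{An axiomatization of ECTL}, Journal of Logic and Computation \textbf{24} (2014), pp.~117--133.

\bibitem{Kozen}
Kozen, D., \emph{Results on the propositional $\mu$-calculus}, Theoretical Computer Science \textbf{27} (1983), pp.~333--354.

\bibitem{MiyanoHayashi}
Miyano, S. and T.~Hayashi, \emph{Alternating finite automata on $\omega$-words}, Theoretical Computer Science \textbf{32} (1984), pp.~321--330.

\bibitem{Monk}
Monk, J.~D., \emph{Nonfinitizability of classes of representable cylindric algebras}, Journal of Symbolic Logic \textbf{34} (1969), pp.~331--343.

\bibitem{Reynolds01}
Reynolds, M., \emph{An axiomatization of full computation tree logic}, Journal of Symbolic Logic \textbf{66} (2001), pp.~1011--1057.

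\bibitem{Reynolds05}
Reynolds, M., \emph{An axiomatization of PCTL*}, Information and Computation \textbf{201} (2005), pp.~72--119.

\bibitem{SavateevShamkanov}
Savateev, Y. and D.~Shamkanov, \emph{Non-well-founded proofs for the Grzegorczyk modal logic}, The Review of Symbolic Logic \textbf{14} (2021), pp.~22--50.

\bibitem{Shamkanov}
Shamkanov, D.~S., \emph{Circular proofs for the G\"odel--L\"ob provability logic}, Mathematical Notes \textbf{96} (2014), pp.~575--585.

\bibitem{SickertEsparza}
Sickert, S. and J.~Esparza, \emph{An efficient normalisation procedure for linear temporal logic and very weak alternating automata}, in: \emph{LICS 2020} (2020), pp.~831--844.

\bibitem{Sacchetti}
Sierra Miranda, B. and T.~Studer, \emph{Proof theory and interpolation for Sacchetti's logics}, arXiv:2607.06359 (2026).

\bibitem{Bimodal}
Sierra Miranda, B. and T.~Studer, \emph{Proof theory for bimodal provability logics}, arXiv:2605.12351 (2026).

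\bibitem{SSZ}
Sierra Miranda, B., T.~Studer and L.~Zenger, \emph{Coalgebraic proof translations for non-wellfounded proofs}, in: \emph{Advances in Modal Logic} \textbf{15}, College Publications, 2024.

\bibitem{Stirling}
Stirling, C., \emph{Modal and temporal logics}, in: \emph{Handbook of Logic in Computer Science}, vol.~2, Oxford University Press, 1992, pp.~477--563.

\bibitem{StreettEmerson}
Streett, R.~S. and E.~A. Emerson, \emph{An automata theoretic decision procedure for the propositional mu-calculus}, Information and Computation \textbf{81} (1989), pp.~249--264.

\bibitem{Thomas81}
Thomas, W., \emph{A combinatorial approach to the theory of $\omega$-automata}, Information and Control \textbf{48} (1981), pp.~261--283.

\bibitem{Thomas97}
Thomas, W., \emph{Languages, automata, and logic}, in: \emph{Handbook of Formal Languages}, vol.~3, Springer, 1997, pp.~389--455.

\end{thebibliography}

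\end{document}
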